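# Convergence of nested sampling with Markov chain Monte Carlo moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nested sampling estimates a normalizing constant by repeatedly replacing the worst of $N$ live points with a draw from a constrained prior. In practice the draw is often made by copying a surviving point and applying a few Markov chain Monte Carlo (MCMC) steps. The convergence theory assumes exact draws, and the consistency of the MCMC version has remained an open problem. We treat the algorithm as a system of interacting sequences that approximate independent ideal chains. For any fixed number of MCMC steps, we prove that it converges at rate $N^{-1/2}$ and satisfies a central limit theorem. The moves need only preserve the constrained priors; no mixing or smoothness is required. If they leave a correlation of at most $\rho<1/2$, the asymptotic variance is at most $1/(1-2\rho)$ times that of exact sampling. Both this factor and the threshold $1/2$ are sharp.

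*AMS subject classifications.* Primary 65C05, 60F05; secondary 60K35, 62F15.

*Key words.* Markov chain Monte Carlo, multilevel splitting, nested sampling, normalizing constants.

## 1. Introduction

Let $\pi$ be a probability distribution on a standard Borel space $E$, called the prior, and let $L\ge0$ be a bounded measurable function, called the likelihood. We write $\mu(f)=\int f\,d\mu$. The aim is to compute $Z=\pi(L)$ and expectations under the posterior $L\pi/Z$. Suppose for now that the law of $L$ under $\pi$ has no atoms, and define the *level* of $x$ by
$$S(x)=-\log\pi(\{y:L(y)>L(x)\}).$$
Under $\pi$ the level is a standard exponential variable. It defines a family of target distributions, the constrained priors
$$\pi_t(dx)=e^t\,1_{E_t}(x)\,\pi(dx),\qquad E_t=\{S>t\},\quad t\ge0 .$$

Skilling's nested sampling [18] moves through these targets with $N$ live points. At each iteration it removes the lowest point, of level $t$ say, and replaces it with a draw from $\pi_t$. The method is a standard tool in cosmology, gravitational-wave astronomy and materials science; see [1, 16] for reviews. In rare-event simulation it is known as the last-particle algorithm [12].

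Exact draws from $\pi_t$ are rarely available. Skilling therefore proposed copying a surviving point and moving the copy by MCMC. The convergence proofs of Evans [9] and of Chopin and Robert [7] assume exact draws, and the MCMC case is left open in [7]. The replacement is then correlated with the survivors, rejected moves create ties, and the kernel is indexed by a random level that depends on all the points. Later results cover modified algorithms that remove a fixed fraction of the points at once [6, 17]. To our knowledge, even consistency has not been proved for the original algorithm.

In this paper we prove consistency at the Monte Carlo rate and a central limit theorem. A single MCMC step per iteration suffices. We also identify the variance that the moves add to that of exact sampling.

The approach has parallels with the sequentially interacting MCMC method of Brockwell, Del Moral and Doucet [3]. There, each of several sequences needs an exact draw from an earlier target and uses a draw from an empirical measure instead. The sequences then behave asymptotically like independent ideal chains, and a Poisson equation reduces the error to a martingale. Nested sampling can be read in the same way, with one sequence per live point. Two features of [3] are missing: its kernels are uniformly ergodic, and its sequences feed one another in a fixed order, which permits an induction. We recover such an order locally, by tracing back the draws on which a given sequence depends.

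Section 2 describes the algorithm and compares it with those analysed before. Section 3 states the results, and Section 4 applies them to common moves and to rare events. Section 5 lists what remains open. All proofs are in the Appendix.

## 2. Nested sampling with MCMC moves

### 2.1. The algorithm

We allow the new point to be built from $r\ge1$ surviving points, its *parents*. The moves are specified by Markov kernels $K_t(x_1,\dots,x_r;dy)$ from $E_t^r$ to $E_t$, jointly measurable in $(t,x_1,\dots,x_r)$. Skilling's algorithm has $r=1$, with $K_t$ a fixed number of MCMC steps. The live points occupy $N>r$ slots, called *threads*.

---

**Nested sampling with MCMC moves**

- *Initialization.* For $i=1,\dots,N$, independently, put a point $X_i^0\sim\pi$ in thread $i$ and give the thread a label $V_i$, uniform on $(0,1)$.
- *For iteration $k\ge1$:*
  - Let $D_k$ be the live point of lowest level, with ties broken by the labels. Set $T_k=S(D_k)$.
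  - Choose $r$ distinct threads, uniformly and in random order, among those whose point lies in $E_{T_k}$. Their points are the parents. If there are fewer than $r$ such threads, halt.
  - Sample $Y_k\sim K_{T_k}(\text{parents};\cdot)$ and put it in place of $D_k$.

---

Let $\mu^{(k)}$ be the empirical distribution of the live points after iteration $k$, and let $v_k=e^{-k/N}$. The output is the probability measure
$$\widehat\pi^{(k)}=\sum_{j=1}^k(v_{j-1}-v_j)\,\delta_{D_j}+v_k\,\mu^{(k)} .\tag{2.1}$$
One estimates $Z$ by $\widehat\pi^{(k)}(L)$, and the posterior mean of $h$ by $\widehat\pi^{(k)}(Lh)/\widehat\pi^{(k)}(L)$.

If the algorithm halts, we keep the last output and set $T_k=\infty$ for every iteration that is not completed. We write $k(t)=\#\{k:T_k\le t\}$.

### 2.2. The ideal chains

An *ideal thread* is the Markov chain
$$X^0\sim\pi,\qquad X^{l+1}\sim\pi_{S(X^l)} .$$
With exact draws, the $N$ threads are independent copies of this chain; see [18, 12, 14]. The levels of an ideal thread form a Poisson process of unit rate.

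The first point of an ideal thread in $E_t$ has law $\pi_t$. Indeed, let $g$ be bounded and vanish outside $E_t$. Summing over the level of the preceding point shows that the expectation of $g$ at this point is
$$\pi(g)+\int_0^t\pi_s(g)\,ds=e^t\pi(g)=\pi_t(g).\tag{2.2}$$

A thread would therefore be ideal if it took each parent from a new, independent ideal thread and $K_t$ preserved $\pi_t$. The algorithm takes the parents from the empirical measure of the existing threads. This is the substitution made in [3].

### 2.3. Implementation issues

The function $S$ is never evaluated. If $\pi(\ell<L<\ell')>0$ for any two values $\ell<\ell'$ of $L$, then $S$ is a strictly increasing function of $L$. The points can then be ranked, and the kernels indexed, by likelihood values.

If $L$ has plateaus, one attaches a uniform variable to each point and ranks the pairs lexicographically [18]. The resulting level is again exponential. Our proofs use no other property of $S$.

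The choices $v_k=(1-1/N)^k$ and $v_k=(1+1/N)^{-k}$ are also common. For $k=O(N)$ they change (2.1) by $O(1/N)$ in total variation, so the results below apply to them too.

### 2.4. Discussion of earlier work

Cérou and Guyader [6] prove a central limit theorem for adaptive multilevel splitting with MCMC moves, under regularity conditions. Salomone et al. [17] construct sequential Monte Carlo versions of nested sampling and prove unbiasedness or consistency for them. In these results the number of levels stays bounded as $N\to\infty$. Here it is of order $N$, and the surviving points never move.

For splitting of Markov trajectories, unbiasedness is proved in [2]. A central limit theorem with one removal at a time is proved in [5], through Fleming–Viot systems. In that setting a copy is resimulated from its exact conditional law, so that parent and copy evolve independently and in the same way. A general MCMC move does not have this property.

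Buchner [4] reports empirical evidence that more live points can compensate for fewer MCMC steps. The coverage bounds in that paper concern a region-based rejection sampler.

Besides a martingale reduction like that of [3], our proof borrows two classical devices. One is the coupling of an interaction graph with a tree, as in Graham and Méléard [11]. Their graph is generated by external Poisson clocks, whereas our interaction times are determined by the points themselves. The other is Hoeffding's projection [15].

## 3. Convergence results

Let $B(E)$ be the set of measurable $f$ with $\sup|f|\le1$. We make one assumption.

**Assumption A1.** The level $S$ is standard exponential under $\pi$, and $\pi_t^{\otimes r}K_t=\pi_t$ for every $t\ge0$.

For $r=1$ the second condition says that $K_t$ leaves $\pi_t$ invariant. The kernels need not be reversible or irreducible, and they need not be continuous in any argument.

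The first result gives the Monte Carlo rate, uniformly along the run.

**Theorem 3.1.** *Under Assumption A1, for every $\tau>0$ there is $C<\infty$, depending only on $\tau$ and $r$, such that for all $N>r$ and $f\in B(E)$,*
$$\mathbb E\Big[\max_{k\le N\tau}\big|\widehat\pi^{(k)}(f)-\pi(f)\big|^2\Big]\le\frac CN .$$
*Moreover, as $N\to\infty$, both*
$$\sup_{k\ge0}\big|\widehat\pi^{(k)}(f)-\pi(f)\big|\qquad\text{and}\qquad\max_{1\le k\le N\tau}|T_k-k/N|$$
*tend to zero in probability.*

Nested sampling is thus consistent under every stopping rule.

To describe its fluctuations, put $f_t=e^{-t}(f-\pi_t(f))$ and
$$Q_tg(x)=\sum_{a=1}^r\int K_tg(x_1,\dots,x_{a-1},x,x_{a+1},\dots,x_r)\prod_{j\ne a}\pi_t(dx_j),\qquad x\in E_t .$$
When $r=1$ we have $Q_t=K_t$. The role of the Poisson equation is played by
$$u_t(x)=f_t(x)+\int_t^{S(x)\wedge\tau}(Q_su_s-f_s)(x)\,ds,\qquad 0\le t\le\tau,\quad x\in E_t .\tag{3.1}$$
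By Lemma 3, this equation has a unique bounded measurable solution, and $\pi_t(u_t)=0$.

**Theorem 3.2.** *Under Assumption A1, let $k_N$ be random nonnegative integers with $k_N/N\to\tau\in(0,\infty)$ in probability. For every $f\in B(E)$,*
$$\sqrt N\big(\widehat\pi^{(k_N)}(f)-\pi(f)\big)\Rightarrow\mathcal N(0,\sigma^2(f)),\qquad \sigma^2(f)=\pi(u_0^2)+\int_0^\tau\pi_t(u_t^2)\,dt .$$

This covers stopping after $\lfloor N\tau\rfloor$ iterations, stopping at a prescribed likelihood, and any data-driven rule whose depth $k_N/N$ converges to a positive constant.

We next compare $\sigma^2(f)$ with
$$\sigma_0^2(f)=\int e^{-(S(x)\wedge\tau)}\big(f(x)-\pi_{S(x)\wedge\tau}(f)\big)^2\,\pi(dx).$$

**Theorem 3.3.** *Under Assumption A1,*
$$\sigma^2(f)=\sigma_0^2(f)+2\int_0^\tau\pi_t(u_t\,Q_tu_t)\,dt .\tag{3.2}$$
*In particular, $\sigma_0^2(f)$ is the asymptotic variance under exact sampling. In the following conditions, $t$ ranges over $[0,\tau]$ and $g$ over bounded functions with $\pi_t(g)=0$.*

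(i) *If $\pi_t(gQ_tg)\ge0$ for all $t$ and $g$, then $\sigma^2(f)\ge\sigma_0^2(f)$.*

(ii) *If $\pi_t(gQ_tg)\le\rho\,\pi_t(g^2)$ for all $t$ and $g$, where $0\le\rho<1/2$, then*
$$\sigma^2(f)\le\frac{\sigma_0^2(f)}{1-2\rho}.$$

Section 4.3 shows that (ii) is sharp. The last result makes precise the sense in which the threads are ideal.

**Theorem 3.4.** *Under Assumption A1, for every $\tau>0$ and $q\ge1$ there is $C<\infty$, depending only on $\tau,q,r$, with the following properties. With probability at least $1-C/N$, all live points lie in $E_\tau$ after finitely many iterations. The joint law of any $q$ distinct threads, each stopped at its first point in $E_\tau$, is within $C/N$ in total variation of that of $q$ independent ideal threads stopped in the same way.*

## 4. Applications

### 4.1. Marginal likelihoods and posterior means

Let $K_t=M_t^m$, where $m\ge1$ is fixed and $M_t$ is any Metropolis–Hastings, Gibbs or slice sampling kernel with invariant law $\pi_t$. Its tuning parameters may depend measurably on the threshold. Then the invariance condition in A1 holds.

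Suppose $Z>0$. Theorem 3.2 extends to all bounded functions by scaling, so the delta method gives
$$\sqrt N\big(\log\widehat\pi^{(k_N)}(L)-\log Z\big)\Rightarrow\mathcal N\big(0,\sigma^2(L)/Z^2\big).$$
If $h$ is bounded with posterior mean $\bar h$, its estimate is asymptotically normal with variance $\sigma^2(L(h-\bar h))/Z^2$.

Now let $M_t$ be reversible. If $m$ is even, Theorem 3.3(i) applies, so the variance under exact sampling is only a lower bound. If every $M_t$, $t\le\tau$, has absolute spectral gap at least $\lambda$, the inequality in (ii) holds with $\rho=(1-\lambda)^m$. Hence
$$m\ge\frac{\log4}{\lambda}\quad\Longrightarrow\quad\sigma^2(f)\le2\sigma_0^2(f)\ \text{ for every bounded } f .$$
This number of steps does not depend on $N$, and it depends on $\tau$ only through $\lambda$.

### 4.2. Moves that use other live points

Differential evolution [19] proposes $x_1+\gamma(x_2-x_3)$. The stretch move [10] proposes a point on the line through $x_1$ and $x_2$. One can also fit a proposal covariance to $x_2,\dots,x_r$.

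After the Metropolis correction, each of these moves of $x_1$ preserves $\pi_t$ for fixed $x_2,\dots,x_r$. The invariance condition follows by integration. Moreover, the terms $a\ge2$ of $Q_tg$ vanish when $\pi_t(g)=0$. The asymptotic variance is therefore the same as if the auxiliary points were exact, independent draws from $\pi_t$.

### 4.3. Rare events and the threshold $1/2$

Take $f=1_{E_\tau}$ and stop at $k_N=k(\tau)$. The estimate of $p=\pi(E_\tau)=e^{-\tau}$ is then $v_{k(\tau)}$, the last-particle estimate of [12]. Theorem 3.2 shows that it is asymptotically normal with MCMC moves. Here $\sigma_0^2(f)=\tau p^2$.

Consider the kernel $K_t(x,\cdot)=\rho\,\delta_x+(1-\rho)\pi_t$, with $0\le\rho\le1$. It satisfies $Q_tg=\rho g$ for centred $g$. We show in Section A.5 that
$$\frac{\sigma^2(f)}{p^2}=\tau+2\rho\int_0^\tau(\tau-s)\,e^{-(1-2\rho)s}\,ds .\tag{4.1}$$
As $\tau\to\infty$, this is equivalent to $\tau/(1-2\rho)$ if $\rho<1/2$, and to $\tau^2/2$ if $\rho=1/2$. If $\rho>1/2$, it grows like $e^{(2\rho-1)\tau}$.

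Neither the factor nor the threshold in Theorem 3.3(ii) can therefore be improved. In particular, a spectral gap that is uniform in the level does not by itself prevent exponential growth of the relative variance.

## 5. Discussion

Invariance of the moves is enough to make nested sampling consistent and asymptotically normal. Their mixing enters through the last term of (3.2), which error bars based on exact sampling omit. Independent repetitions of a run do capture this term. A change of regime at $1/2$ is also known for self-interacting Markov chains [8].

Our results have three limits. First, the rate and the central limit theorem concern a fixed depth $\tau$, and the constant in Theorem 3.1 grows quickly with $\tau$. We have not proved a finite-sample counterpart of Theorem 3.3(ii). Second, the test functions are bounded. Third, $r$ is fixed, so kernels tuned on all $N$ live points, or on past acceptance rates, are not covered.

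## Appendix: Proofs of convergence

We first show that a thread depends on only a few others. This gives a first-order expansion for averages over tuples of threads. The expansion and equation (3.1) then reduce the error to a martingale. Assumption A1 is in force throughout.

### A.1. Notation

Fix $\tau>0$ and put $b=\tau+1$. A *path* is a finite sequence $\xi=(x^0,\dots,x^l)$ with
$$S(x^0)<\dots<S(x^{l-1})\le b<S(x^l).$$
Its set of *jumps* is $\mathcal J(\xi)=\{S(x^0),\dots,S(x^{l-1})\}$, and $|\xi|=l$. For $t\le b$, we write $\xi(t)$ for its first point in $E_t$.

Let $P$ be the law of an ideal thread stopped at its first point in $E_b$. Under $P$, the set $\mathcal J(\xi)$ is a unit Poisson process on $[0,b]$, and $\xi(t)\sim\pi_t$ by (2.2).

A measurable function $F$ of $q$ paths is *tame* if $|F|\le c\,(1+\sum_a|\xi_a|)^p$ for some $c,p$. Sums, products and partial $P$-integrals of tame functions are tame. Constants $C$ depend only on $\tau$, $r$ and the relevant $c,p,q$.

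We construct the algorithm from independent variables
$$\omega_i=\big(X_i^0,\ V_i,\ (J_{i,l})_{l\ge1},\ (U_{i,l})_{l\ge1}\big),\qquad i=1,\dots,N,$$
whose components are independent. The $J_{i,l}$ are uniform on $\{1,\dots,N\}$ and the $U_{i,l}$ are uniform on $(0,1)$.

When thread $i$ loses a point of level $t$, it looks at the threads named by its next unused $J_{i,l}$. Each such look is a *read*. It keeps a thread if that thread's point lies in $E_t$ and the thread has not already been kept for this replacement. Once it has $r$ parents, it uses its next $U_{i,l}$ to sample from $K_t$.

The *key* of a point $x$ in thread $i$ is $(S(x),V_i)$. Keys are ordered lexicographically.

### A.2. Preliminary results

The following recursive routine is the ideal version of a thread.

> $R(t)$: Draw $X\sim\pi$. While $s=S(X)\le t$, make $r$ independent calls to $R(s)$, and replace $X$ by a draw from $K_s$ applied to their outputs. Return $X$.

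Its *size* is the total number of calls, including the first.

**Lemma 1.** *For $t\le b$, the routine $R(t)$ terminates almost surely. The successive values of $X$ form an ideal thread stopped in $E_t$, and the output has law $\pi_t$. Every moment of the size is bounded uniformly in $t\le b$.*

*Proof.* Let $R_0(t)$ return an exact draw from $\pi_t$. Define $R_d$ like $R$, but with inner calls to $R_{d-1}$. Suppose that $R_{d-1}(s)$ has output law $\pi_s$ for all $s$. By A1, every replacement at level $s$ in $R_d$ then has conditional law $\pi_s$ given the past. So $R_d(t)$ produces an ideal thread, and its output has law $\pi_t$ by (2.2). By induction this holds for all $d\ge1$.

The expected number $e_d(t)$ of calls to $R_0$ within $R_d(t)$ satisfies $e_d(t)=r\int_0^te_{d-1}(s)\,ds$, with $e_0=1$. Hence $e_d(t)=(rt)^d/d!$. We can couple $R$ and $R_d$ so that they agree unless such a call occurs. Letting $d\to\infty$ proves termination and the two claims about laws.

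For $p\ge1$ and $w_l\ge0$, Jensen's inequality with weights proportional to $l^{-2}$ gives
$$\Big(\sum_{l\ge1}w_l\Big)^p\le2^p\sum_{l\ge1}l^{2p}w_l^p .\tag{A.1}$$
Let $M_d(t)$ be the $p$th moment of the size of $R_d(t)$. Apply (A.1) with $w_l$ the total size of the calls made for the $l$th replacement. If that replacement occurs at level $s\le t$, the conditional mean of $w_l^p$ is at most $r^pM_{d-1}(s)$. The $l$th level has density $e^{-s}s^{l-1}/(l-1)!$, and $\sum_ll^{2p}e^{-s}s^{l-1}/(l-1)!$ is bounded on $[0,b]$. Therefore
$$M_d(t)\le C+C\int_0^tM_{d-1}(s)\,ds,\qquad M_0=1 .$$
Taking $C\ge1$, induction gives $M_d(t)\le Ce^{Ct}$. Fatou's lemma concludes the proof. $\square$

We now compute a single thread of the actual algorithm, revealing only the variables it needs. For each thread we store the points computed so far, starting with its initial point.

> $\mathrm{Advance}(j,z)$: While the last stored point of thread $j$ has key $z'<z$, compute and store its replacement. Answer each read of a thread $J$ during this replacement by calling $\mathrm{Advance}(J,z')$. When the loop ends, return the first stored point of thread $j$ with key at least $z$.

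The keys of points under replacement decrease strictly along nested calls. A call on a thread that is in the middle of a replacement therefore returns at once, and the recursion is well defined.

The *exploration* of thread $i$ is the call $\mathrm{Advance}(i,(b,1))$, started with no replacement stored. A read is a *collision* if it names a thread already visited, including $i$. We abort the exploration at its second collision.

Let $B_i$ be the set of visited threads, and let $n_i$ be one plus the number of reads. Let $\xi_i$ be the path computed for thread $i$; if the exploration is aborted, let $\xi_i$ be a fixed path without jumps. Then $|B_i|\le n_i$ and $|\xi_i|\le n_i$. All $N$ explorations use the same $\omega$.

**Proposition 1.** *For every $p\ge1$ we have $\mathbb E[n_i^p]\le C$, and the exploration is aborted with probability at most $C/N^2$. Moreover, $\xi_i$ can be coupled with $\xi^\circ\sim P$ so that*
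$$\mathbb E\big[(1+|\xi_i|+|\xi^\circ|)^p;\ \xi_i\ne\xi^\circ\big]\le C/N .\tag{A.2}$$

*Proof.* Each read uses an index that has not been examined. Given the past, it is a collision with probability equal to the number of visited threads divided by $N$. Otherwise it opens a thread whose variables are independent of the past.

Suppose that every read opened a new thread. By Lemma 1, a call $R(s)$ almost surely meets no point of level exactly $s$. Labels would then play no role, every read would yield a parent, and the exploration would be $R(b)$.

We can thus couple the exploration with a run of $R(b)$, of size $\nu$ and path $\xi^\circ$, up to the first collision. Given that run, the first collision occurs at read $k$ with probability at most $(k/N)1_{\{\nu>k\}}$. In particular,
$$\mathbb E[\nu^p;\ \text{collision}]\le\mathbb E[\nu^{p+2}]/N .$$

Condition now on the history up to a first collision at read $k$. At most $k+1$ calls are open. Consider the continuation in which every later read opens a new thread, and let $\nu'$ be its number of reads.

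In this continuation the open calls finish one after another, from the innermost outward. When one of them resumes, it needs at most $r$ new reads to finish its current replacement. The resulting point may have any law. Every later replacement in that call has $r$ independent parents of law $\pi_s$, where $s$ is its level, and so produces a point of law $\pi_s$. The number of replacements left in the call is therefore stochastically at most $2+\mathrm{Poisson}(b)$.

Each of these replacements starts at most $r$ new copies of $R$. By (A.1) and Lemma 1, the number of reads needed to finish the call has bounded conditional moments of every order. Minkowski's inequality gives $\mathbb E[\nu'^p\mid\text{history}]\le Ck^p$.

The actual exploration can be coupled with this continuation up to the second collision. Hence $n_i\le k+1+\nu'$, and the conditional probability of a second collision is at most
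$$\mathbb E\big[(k+1+\nu')^2\mid\text{history}\big]/N\le Ck^2/N .$$
Summing over $k$ and using Lemma 1, we obtain
$$\mathbb E[n_i^p;\ \text{collision}]\le\frac CN\sum_kk^{p+1}\,\mathbb P(\nu>k)\le\frac CN,$$
$$\mathbb P(\text{abort})\le\frac C{N^2}\sum_kk^3\,\mathbb P(\nu>k)\le\frac C{N^2}.$$
Without a collision, $n_i=\nu$ and $\xi_i=\xi^\circ$. Since $|\xi^\circ|\le\nu$, all the claims follow. $\square$

Let $\Omega$ be the event that none of the $N$ explorations is aborted. Proposition 1 gives $\mathbb P(\Omega^c)\le C/N$.

**Lemma 2.** *On $\Omega$, all live points lie in $E_b$ after finitely many iterations, and the threads stopped in $E_b$ are $\xi_1,\dots,\xi_N$.*

*Proof.* The keys of $D_1,D_2,\dots$ increase strictly. At iteration $k$, each thread holds its first point with key at least that of $D_k$.

Suppose that $Y_1,\dots,Y_{k-1}$ are computed correctly by every exploration that computes them, and that the lowest live point $D_k$ has level at most $b$. At least one exploration replaces $D_k$, namely that of its own thread. Any exploration that does so uses the same variables $J$ and $U$ as the algorithm. By the hypothesis, its reads return the current live points. It therefore finds the same $r$ parents and the same $Y_k$. In particular, the algorithm does not halt at this iteration.

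The claim follows by induction, and $k(b)=\sum_i|\xi_i|<\infty$. $\square$

Let $\eta=N^{-1}\sum_i\delta_{\xi_i}$ be the empirical distribution of the explored paths.

**Proposition 2.** *For every tame function $F$ of $q$ paths,*
$$\big|\mathbb E[\eta^{\otimes q}(F)]-P^{\otimes q}(F)\big|\le C/N,\tag{A.3}$$
$$\operatorname{Var}\big(\eta^{\otimes q}(F)\big)\le\frac{C_q}{N}\,\mathbb E\big[\eta^{\otimes q}(F^4)\big]^{1/2},\tag{A.4}$$
*where $C_q$ depends only on $q,\tau,r$.*

*Proof.* Let $I$ and $I'$ be independent tuples of independent uniform indices, also independent of $\omega$. Let $B$ be the union of the $B_i$ over the entries of $I$, and let $n$ be the sum of the corresponding $n_i$. Define $B'$ and $n'$ from $I'$ in the same way.

Form $\omega''$ from $\omega$ by replacing the coordinates in $B$ with independent copies. Double primes refer to the explorations of $I'$ under $\omega''$.

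Given $I$, the event $\{B=A\}$ and the explorations of $I$ on that event depend only on $(\omega_j)_{j\in A}$. Thus $(\omega'',I')$ has the law of $(\omega,I')$ and is independent of the explorations of $I$. The explorations of $I'$ under $\omega$ and under $\omega''$ agree until they visit $B$. Hence
$$H:=\{B\cap B'\ne\emptyset\}=\{B\cap B''\ne\emptyset\},$$
and outside $H$ they agree entirely.

Let $W\ge0$ be a function of the paths and sizes obtained from $I$. Let $W''\ge0$ be such a function of the double-primed explorations. The construction is invariant in law under permutations of the threads, so $\mathbb E[W'';\,j\in B'']=\mathbb E[W''|B''|]/N$ for every $j$. A union bound over $j\in B$ gives
$$\mathbb E[WW''1_H]\le\mathbb E[Wn]\,\mathbb E[W''n'']/N .\tag{A.5}$$

To prove (A.3), use induction on $q$. The case $q=1$ follows from (A.2). For $q>1$, give $I$ length $q-1$ and $I'$ length one. Replacing the last argument of $F$ by its double-primed version changes the expectation by at most
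$$C\,\mathbb E\big[(n^p+n'^p+n''^p)1_H\big].$$
This is at most $C/N$ by (A.5) and Proposition 1; for the term $n'^p$, exchange the roles of $I$ and $I'$. The last argument is now independent of the others. By (A.2), replacing it with an ideal path costs a further $C/N$. Integrating it out leaves a tame function of $q-1$ paths, which completes the induction.

To prove (A.4), give both tuples length $q$. Write $F,F',F''$ for the three values of the function. Then
$$\operatorname{Var}\big(\eta^{\otimes q}(F)\big)=\mathbb E[FF']-\mathbb E[FF'']=\mathbb E[F(F'-F'')1_H].$$
By symmetry between $I$ and $I'$, we have $\mathbb E[|FF'|1_H]\le\mathbb E[F^21_H]$. So (A.5) bounds the variance by
$$\frac1N\Big(\mathbb E[F^2n]\,\mathbb E[n]+\mathbb E[|F|n]^2\Big).$$
The Cauchy–Schwarz inequality and Proposition 1 give (A.4). $\square$

For a tame function $h$ of one path, applying (A.3) to $(h-P(h))^{\otimes2}$ gives
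$$\mathbb E\big[(\eta(h)-P(h))^2\big]\le C/N .\tag{A.6}$$

The next proposition takes the place of any regularity assumption on $t\mapsto K_t$.

**Proposition 3.** *Let $F$ be a tame function of $q$ paths, and let $F_a$ be its $P$-integral over all arguments except the $a$th. Then*
$$\eta^{\otimes q}(F)=P^{\otimes q}(F)+\sum_{a=1}^q(\eta-P)(F_a)+o_{\mathbb P}(N^{-1/2}).$$

*Proof.* The remainder is $\mathcal R_N(F)=\eta^{\otimes q}(F^\circ)$, where
$$F^\circ(\zeta_1,\dots,\zeta_q)=F(\zeta_1,\dots,\zeta_q)-\sum_aF_a(\zeta_a)+(q-1)P^{\otimes q}(F).$$
It is linear in $F$. The function $F^\circ$ is tame and centred, and $\|F^\circ\|_4\le2q\|F\|_4$ in $L^4(P^{\otimes q})$. Apply (A.4) to $F^\circ$, and (A.3) to $F^\circ$ and $(F^\circ)^4$. This gives
$$\limsup_{N\to\infty}N\,\mathbb E[\mathcal R_N(F)^2]\le4q^2C_q\|F\|_4^2 .\tag{A.7}$$

Suppose first that $F=h_1\otimes\dots\otimes h_q$ with bounded factors. Write $\eta(h_a)=P(h_a)+(\eta-P)(h_a)$ and expand the product. Every term of $\mathcal R_N(F)$ contains at least two factors $(\eta-P)(h_a)$. By (A.6), $\mathbb E|\mathcal R_N(F)|=O(1/N)$.

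Finite sums of such products are dense in $L^4(P^{\otimes q})$. Approximate a general $F$ by such a sum, and apply (A.7) to the difference. $\square$

**Proof of Theorem 3.4.** The first claim follows from Lemma 2. For the second, apply (A.3) to functions bounded by one. The $q$ uniform indices are distinct with probability at least $1-q^2/N$, and the $\xi_i$ are exchangeable. On $\Omega$ they are the actual threads. $\square$

### A.3. Convergence of averages

Let $\mathcal G_k$ be generated by the labels and the run up to iteration $k$. Then $T_k$ is $\mathcal G_{k-1}$-measurable. Put
$$\mu_t=\frac1N\sum_i\delta_{\xi_i(t)},\qquad t\le b .$$
On $\Omega$, for $k\le k(b)$, let $\kappa_k\ge1$ be the number of paths with a jump at $T_k$.

Each of the other $N-\kappa_k$ threads holds $\xi_i(T_k)$ at iteration $k$ and is eligible as a parent. The parent threads all lie among these with probability at least $1-r\kappa_k/N$. Likewise, $r$ independent uniform indices are distinct and lie among them with probability at least $1-(r\kappa_k+r^2)/N$. Conditioned on these events, the two tuples have the same law. Hence, on $\Omega$,
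$$\|\mu^{(k-1)}-\mu_{T_k}\|_{\mathrm{tv}}+\big\|\mathrm{Law}(\text{parents}\mid\mathcal G_{k-1})-\mu_{T_k}^{\otimes r}\big\|_{\mathrm{tv}}\le C\kappa_k/N .\tag{A.8}$$
This is a pathwise comparison of measures. It does not require $\mu_{T_k}$ or $\kappa_k$ to be $\mathcal G_{k-1}$-measurable.

**Proposition 4.** *Let $G_t:E_t^r\to[-c,c]$, $t\le b$, be jointly measurable, with $\pi_t^{\otimes r}(G_t)=0$ for all $t$. Let $g_k$ be random variables such that, on $\Omega$,*
$$\big|g_k-\mu_{T_k}^{\otimes r}(G_{T_k})\big|\le c\,\kappa_k/N,\qquad k\le k(b).$$
*Then*
$$\mathbb E\Big[1_\Omega\sum_{k\le k(b)}g_k^2\Big]\le C,\tag{A.9}$$
$$\frac1N\sum_{k\le k(\tau)}g_k=\int_0^\tau\mu_t(G_t')\,dt+o_{\mathbb P}(N^{-1/2}).\tag{A.10}$$
*Here $G_t'(x)$ is the sum over $a\le r$ of the $\pi_t^{\otimes(r-1)}$-integral of $G_t$ with its $a$th argument fixed at $x$.*

*Proof.* The number of common jumps of two paths is a tame function. It vanishes $P^{\otimes2}$-almost surely, and on $\Omega$ its $\eta^{\otimes2}$-integral is $N^{-2}\sum_{k\le k(b)}\kappa_k$. By (A.3),
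$$\mathbb E\Big[1_\Omega\sum_{k\le k(b)}\kappa_k/N\Big]\le C .$$
Since $\kappa_k\le N$, it suffices to prove both claims for $g_k=\mu_{T_k}^{\otimes r}(G_{T_k})$.

For (A.9), consider the tame function
$$F(\zeta_0,\dots,\zeta_{2r})=\sum_{t\in\mathcal J(\zeta_0)}G_t\big(\zeta_1(t),\dots,\zeta_r(t)\big)\,G_t\big(\zeta_{r+1}(t),\dots,\zeta_{2r}(t)\big).$$
Its $P^{\otimes(2r+1)}$-integral is zero, because $\zeta_a(t)\sim\pi_t$ for every $t$. Its $\eta^{\otimes(2r+1)}$-integral is always nonnegative, and on $\Omega$ it equals $N^{-1}\sum_{k\le k(b)}g_k^2$. So (A.3) gives (A.9).

For (A.10), take
$$F(\zeta_0,\dots,\zeta_r)=\sum_{t\in\mathcal J(\zeta_0),\ t\le\tau}G_t\big(\zeta_1(t),\dots,\zeta_r(t)\big).$$
On $\Omega$, the left side of (A.10) is $\eta^{\otimes(r+1)}(F)$. Integrating over $\zeta_1,\dots,\zeta_r$ gives $F_0=0$, so $F$ is centred. The jumps of $\zeta_0$ have unit intensity, and hence
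$$\sum_{a=1}^rF_a(\zeta)=\int_0^\tau G_t'(\zeta(t))\,dt .$$
Proposition 3 gives the result. $\square$

**Proof of Theorem 3.1.** On $\Omega$, $k(t)/N$ is the $\eta$-average of the number of jumps in $[0,t]$. By (A.6), the event
$$\Omega'=\Omega\cap\{|k(b)/N-b|\le1/2\}$$
has probability at least $1-C/N$. On $\Omega'$ we have $N(\tau+1/2)\le k(b)\le N(\tau+2)$.

By (A.6) and monotonicity, $\sup_{t\le b}|k(t)/N-t|\to0$ in probability. Since $k(T_k-)<k\le k(T_k)$, it follows that
$$\max_{1\le k\le k(b)}|T_k-k/N|\to0\quad\text{in probability}.\tag{A.11}$$
This proves the claim about the levels.

From (2.1), a completed iteration satisfies
$$\widehat\pi^{(k)}-\widehat\pi^{(k-1)}=(v_{k-1}-v_k)\big(\delta_{D_k}-\mu^{(k-1)}\big)+\frac{v_k}N\big(\delta_{Y_k}-\delta_{D_k}\big).$$
Put $\Delta_k=f(Y_k)-\mu^{(k-1)}(f)$, with $\Delta_k=0$ if iteration $k$ is not completed. As $v_{k-1}-v_k=v_k/N+O(N^{-2})$, we get
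$$\widehat\pi^{(k)}(f)-\pi(f)=\mu^{(0)}(f_0)+\frac1N\sum_{j\le k}v_j\Delta_j+O(k/N^2).\tag{A.12}$$

Let $g_k=\mathbb E[\Delta_k\mid\mathcal G_{k-1}]$. By (A.8) and A1, Proposition 4 applies with $G_t=K_tf(x_1,\dots,x_r)-f(x_1)$.

Let $W$ be a deterministic interval of positive integers. Let $a_j$ be $\mathcal G_{j-1}$-measurable, with $|a_j|\le\alpha$. Use Doob's inequality for the martingale differences $a_j(\Delta_j-g_j)$. Use the Cauchy–Schwarz inequality and (A.9) for the terms $a_jg_j$. Together they give
$$\mathbb E\Big[1_\Omega\max_{k\le k(b)}\Big|\frac1N\sum_{j\in W,\ j\le k}a_j\Delta_j\Big|^2\Big]\le\frac{C\alpha^2|W|}{N^2}.\tag{A.13}$$

Take $a_j=v_j$ and $W=[1,N\tau]$. The first term of (A.12) has second moment at most $1/N$, and outside $\Omega'$ the error is at most 2. This proves the mean square bound.

Finally, $|\widehat\pi^{(k)}(f)-\widehat\pi^{(j)}(f)|\le2v_j$ for all $k\ge j$. Take $j=\lfloor N\tau\rfloor$, let $N\to\infty$, and then let $\tau\to\infty$. This proves convergence uniformly over $k\ge0$. $\square$

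### A.4. The central limit theorem

For bounded measurable $g_s(x)$ and $t\le\tau$, Fubini's theorem gives
$$\int\pi_t(dx)\int_t^{S(x)\wedge\tau}g_s(x)\,ds=\int_t^\tau e^{-(s-t)}\pi_s(g_s)\,ds .\tag{A.14}$$

**Lemma 3.** *Equation (3.1) has a unique bounded measurable solution, and $\pi_t(u_t)=0$ for all $t\le\tau$.*

*Proof.* The right side of (3.1) defines a map on bounded measurable families $u$. Since $\sup|Q_sg|\le r\sup|g|$, its $n$th iterate is Lipschitz in the supremum norm with constant $(r\tau)^n/n!$. It therefore has a unique fixed point, which is the limit of its iterates from zero.

By A1, $\pi_s(Q_sg)=r\pi_s(g)$. Together with (A.14), this shows that the map preserves the property that $\pi_t(u_t)=0$ for all $t$. $\square$

**Proof of Theorem 3.2.** We write $\simeq$ for equality up to $o_{\mathbb P}(N^{-1/2})$. We may work on $\Omega'$.

*Step 1: the stopping rule.* Both $k_N/N$ and $k(\tau)/N$ tend to $\tau$ in probability. For $0<\delta<\min(\tau,1/2)$, apply (A.12) and (A.13) with $W=[N(\tau-\delta),N(\tau+\delta)]$. The oscillation of $\sqrt N\,\widehat\pi^{(k)}(f)$ over $k\in W$ has second moment at most $C(\delta+1/N)$ on $\Omega'$. Since $\delta$ is arbitrary,
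$$\widehat\pi^{(k_N)}(f)\simeq\widehat\pi^{(k(\tau))}(f).$$

*Step 2: the weights.* Apply (A.13) with $W=[1,N(\tau+2)]$ and
$$a_j=(v_j-e^{-T_j})\,1\{|v_j-e^{-T_j}|\le\delta\}.$$
By (A.11), with probability tending to one the indicators equal one for all $j\le k(b)$. Since $\delta$ is arbitrary, we may replace $v_j$ by $e^{-T_j}$ in (A.12).

Now $e^{-T_k}\Delta_k=f_{T_k}(Y_k)-\mu^{(k-1)}(f_{T_k})$. Apply (A.10) with $G_t=f_t(x_1)$, for which $G_t'=f_t$. This gives
$$\widehat\pi^{(k_N)}(f)-\pi(f)\simeq\mu^{(0)}(f_0)+\frac1N\sum_{k\le k(\tau)}f_{T_k}(Y_k)-\int_0^\tau\mu_t(f_t)\,dt .\tag{A.15}$$

*Step 3: reduction to a martingale.* A point $x$ created at level $t$ contributes to $\mu_s$ exactly when $t\le s<S(x)$. The initial points count as created at level 0. Summing (3.1) over all points created up to level $\tau$ therefore gives
$$\mu^{(0)}(u_0-f_0)+\frac1N\sum_{k\le k(\tau)}(u_{T_k}-f_{T_k})(Y_k)=\int_0^\tau\mu_t(Q_tu_t-f_t)\,dt .$$
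So the right side of (A.15) equals
$$\mu^{(0)}(u_0)+\frac1N\sum_{k\le k(\tau)}u_{T_k}(Y_k)-\int_0^\tau\mu_t(Q_tu_t)\,dt .$$

Set $u_t=0$ for $t>\tau$, including $t=\infty$, and let $\bar u_k=\mathbb E[u_{T_k}(Y_k)\mid\mathcal G_{k-1}]$. By (A.8) and Lemma 3, Proposition 4 applies to $\bar u_k$ with $G_t=K_tu_t$ and $G_t'=Q_tu_t$. Therefore
$$\sqrt N\big(\widehat\pi^{(k_N)}(f)-\pi(f)\big)=\frac1{\sqrt N}\sum_{i=1}^Nu_0(X_i^0)+\frac1{\sqrt N}\sum_{k\le N(\tau+2)}\big(u_{T_k}(Y_k)-\bar u_k\big)+o_{\mathbb P}(1).\tag{A.16}$$

*Step 4: the conditional variances.* Reveal the labels, then the initial points one at a time, then the iterations. The summands in (A.16) form a martingale difference array bounded by $C/\sqrt N$. Their conditional variances add up to
$$\pi(u_0^2)+\frac1N\sum_{k\le N(\tau+2)}\Big(\mathbb E[u_{T_k}(Y_k)^2\mid\mathcal G_{k-1}]-\bar u_k^2\Big).$$

By (A.9), $N^{-1}\sum_k\bar u_k^2\to0$ in probability. Next apply (A.9) with $G_t=K_t(u_t^2)-\pi_t(u_t^2)$, followed by the Cauchy–Schwarz inequality. This allows us to replace each conditional second moment by $\pi_{T_k}(u_{T_k}^2)$, with a total error of $o_{\mathbb P}(1)$. Finally, (A.6) with $h(\xi)=\sum_{t\in\mathcal J(\xi)}\pi_t(u_t^2)$ shows that
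$$\frac1N\sum_{k\le k(\tau)}\pi_{T_k}(u_{T_k}^2)\to\int_0^\tau\pi_t(u_t^2)\,dt\quad\text{in probability}.$$

The conditional variances thus add up to $\sigma^2(f)+o_{\mathbb P}(1)$. We conclude by the martingale central limit theorem ([13], Corollary 3.1 and the remarks following it). It states that if the increments of a martingale array are bounded by constants tending to zero, and the sums of their conditional variances converge in probability to a constant $\sigma^2$, then the row sums converge in law to $\mathcal N(0,\sigma^2)$. $\square$

### A.5. The asymptotic variance

**Proof of Theorem 3.3.** The function $\theta(t)=\pi_t(f)=e^t\pi(f1_{E_t})$ is Lipschitz on $[0,\tau]$, because $S$ has a bounded density. We have $\partial_tf_t=-f_t-e^{-t}\theta'(t)$ almost everywhere.

By (3.1), $t\mapsto u_t(x)$ is Lipschitz on $[0,S(x)\wedge\tau)$, and almost everywhere
$$\partial_tu_t(x)=-Q_tu_t(x)-e^{-t}\theta'(t).$$
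Its limit at the right endpoint is $h(x)=f_{S(x)\wedge\tau}(x)$. Hence
$$u_t(x)^2=h(x)^2+2\int_t^{S(x)\wedge\tau}u_s(x)\big(Q_su_s(x)+e^{-s}\theta'(s)\big)\,ds .$$
Integrate against $\pi_t$, using (A.14) and $\pi_s(u_s)=0$:
$$\pi_t(u_t^2)=\pi_t(h^2)+2\int_t^\tau e^{-(s-t)}\,\pi_s(u_sQ_su_s)\,ds .\tag{A.17}$$

Add the value of (A.17) at $t=0$ to its integral over $[0,\tau]$. The left side becomes $\sigma^2(f)$. On the right,
$$\pi(h^2)+\int_0^\tau\pi_t(h^2)\,dt=\pi\big(e^{S\wedge\tau}h^2\big)=\sigma_0^2(f),$$
and $e^{-s}+\int_0^se^{-(s-t)}\,dt=1$. This proves (3.2).

For exact draws, $Q_tu_t=r\pi_t(u_t)=0$, so the variance is $\sigma_0^2(f)$. Part (i) is immediate from (3.2). Under the hypothesis of (ii),
$$\sigma^2(f)\le\sigma_0^2(f)+2\rho\int_0^\tau\pi_t(u_t^2)\,dt\le\sigma_0^2(f)+2\rho\,\sigma^2(f).$$
Since $\sigma^2(f)$ is finite, (ii) follows. $\square$

**Proof of (4.1).** For $f=1_{E_\tau}$ we have $h=-e^{-\tau}1_{\{S\le\tau\}}$. Also $Q_tu_t=\rho u_t$. Put $y(t)=e^{2\tau}\pi_t(u_t^2)$. Equation (A.17) becomes
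$$y(t)=\int_t^\tau e^{-(s-t)}\big(1+2\rho\,y(s)\big)\,ds .$$
Thus $y'=(1-2\rho)y-1$ with $y(\tau)=0$, and so
$$y(t)=\int_0^{\tau-t}e^{-(1-2\rho)s}\,ds .$$
By (3.2), $e^{2\tau}\sigma^2(f)=\tau+2\rho\int_0^\tau y(t)\,dt$, which is (4.1). $\square$
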